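\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Decay of extremizers beyond Stein--Tomas]{On the decay of extremizers for Fourier extension inequalities: \\ the paraboloid beyond the Stein--Tomas exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $p>2$ and in every dimension, the extremizers of the scale-invariant $L^p\to L^q$ Fourier extension inequality on the paraboloid decay only at a polynomial rate. Their $L^p$ mass outside a ball of radius $N$ is at least $cN^{-\gamma}$, where $\gamma=p/(p-2)-d$. In particular, no extremizer is a Schwartz function, in contrast with the Gaussian extremizers known for $p=2$. The cause is the interference of an extremizer with wave packets of very high frequency, which we control by averaging over their relative phase.

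For the parabola and $5/2<p<4$ we find the exact behavior at infinity, including the constant: $|f(\xi)|\sim(c_f/|\xi|)^{1/(p-2)}$ in the $L^p$ sense. We also discuss subsets of the paraboloid, other quadratic surfaces and the sphere.
\end{abstract}

\subjclass[2020]{42B10, 42B37, 49K27}
\keywords{Sharp Fourier restriction, extremizers, decay, second variation, local smoothing}
\maketitle

\section{Introduction}

Half a century after Stein formulated it, the restriction problem still links harmonic analysis, incidence geometry and dispersive equations. Its sharp form is more recent. It asks for best constants, for the existence of extremizers, and for their qualitative properties; see the survey \cite{FO}.

Consider the extension operator of the paraboloid,
\[
\E f(t,x)=\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^2)}f(\xi)\dd\xi,\qquad (t,x)\in\R^{1+d},
\]
and the scale-invariant inequality
\begin{equation}\label{eq-ext}
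\|\E f\|_{q}\le A\|f\|_{p},\qquad q=\frac{d+2}{d}\,p',\qquad 1<p<2+\frac2d,
\end{equation}
where $A$ is the best constant. We call $f$ an \emph{extremizer} if $\|f\|_p=1$ and $\|\E f\|_q=A$.

The Stein--Tomas exponent $p=2$ has been studied at length. Extremizers exist in all dimensions \cite{Kunze,Shao}, and for $d=1,2$ they are Gaussians \cite{Foschi,HZ}. Rapid decay can be derived directly from the Euler--Lagrange equation, both for \eqref{eq-ext} in low dimension \cite{JS} and for related $L^2$ inequalities whose extremizers are not explicit \cite{HS,DF}. Much less is known for $p\ne2$. Christ and Quilodr\'an \cite{CQ} showed that Gaussians are not even critical points. Stovall \cite{Stovall} proved that extremizers nevertheless exist, provided that
\begin{equation}\label{eq-R}\tag{R}
\text{$A<\infty$ for some exponent $p_0\in(p,2+2/d)$.}
\end{equation}
This hypothesis always holds if $d=1$ \cite{Zygmund}. In general it holds when $q>2(d+3)/(d+1)$ \cite{Tao,TVV}, a range that includes some $p>2$. The full range has recently been announced, see \cite{Chung}, but we do not use this.

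Stovall's argument is by compactness, and to our knowledge it has remained open how her extremizers behave at infinity, even whether they decay rapidly. We show that beyond the Stein--Tomas exponent they never do. Throughout the paper
\[
\gamma=\frac{p}{p-2}-d,
\]
so that $\gamma>1$ for $2<p<2+2/d$.

\begin{theorem}\label{thm-main}
Let $d\ge1$ and $2<p<2+2/d$, and assume \eqref{eq-R}. For every extremizer $f$ there are $c,C,\beta>0$ such that
\begin{equation}\label{eq-balls}
\int_{|\xi-\eta|<1}|f(\xi)|^{p-2}\dd\xi\ge\frac{c}{1+|\eta|}\qquad\text{for all }\eta\in\R^d,
\end{equation}
and
\begin{equation}\label{eq-tail}
cN^{-\gamma}\le\int_{|\xi|>N}|f(\xi)|^p\dd\xi\le CN^{-\beta}\qquad\text{for all }N\ge1.
\end{equation}
\end{theorem}

\noindent The lower bounds use only $A<\infty$. They imply, for instance, that extremizers are not integrable once $p\ge2+1/d$; see Corollary~\ref{cor-fail}. On the parabola we can show that $\gamma$ is the right exponent and compute the leading term.

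\begin{theorem}\label{thm-exact}
Let $d=1$ and $5/2<p<4$. Let $f$ be an extremizer and $u=\E f$. The function $m(t)=\int_\R|u(t,x)|^{q-2}\dd x$ is continuous and has a finite positive maximum $m_*$. Set
\[
c_f=\frac{\pi q\,m_*}{2A^q},\qquad F(\xi)=\Big(\frac{c_f}{|\xi|}\Big)^{1/(p-2)}.
\]
Then, as $N\to\infty$,
\[
\int_{|\xi|>N}\big||f|-F\big|^p\dd\xi=o(N^{-\gamma}),\qquad\text{hence}\qquad
\int_{|\xi|>N}|f|^p\dd\xi\sim\frac2\gamma\,c_f^{\,p/(p-2)}N^{-\gamma}.
\]
\end{theorem}

The mechanism is easy to describe. Add to $f$ a bump of height $s$ at a large frequency $\eta$. The resulting wave packet crosses the bulk of $u$ in a time of order $1/|\eta|$, and the interference of the two waves adds about $s^2/|\eta|$ to $\|u\|_q^q$. This cross term vanishes as $|\eta|\to\infty$, so compactness arguments do not see it. However, if $f$ is negligible near $\eta$, the bump adds only $s^p$ to $\|f\|_p^p$. For $p>2$ it therefore pays to add the bump, up to the height $s^{p-2}\approx1/|\eta|$.

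To turn this into a proof, we average the sharp inequality over the competitors $f+se^{i\theta}g$. This way of bounding a cross term by the best constant is used by Stra, Svela and Trapasso \cite[Theorem 3.1]{SST} for the Wigner distribution, and a related phase average appears in \cite{FLS}. Here it yields a weighted $L^2$ estimate with explicit weights (Proposition~\ref{prop-weight}). The upper bounds come from inserting bilinear estimates in the Euler--Lagrange equation, a strategy of \cite{HS,JS}. Theorem~\ref{thm-exact} also needs an asymptotic formula for the cross terms (Lemma~\ref{lem-asym}), which rests on the one-dimensional local smoothing identity of \cite{KPV}.

We do not prove that $\gamma$ is sharp when $d\ge2$, or when $d=1$ and $p\le5/2$. In those cases the two exponents in \eqref{eq-tail} do not match.

Section~\ref{sec-prel} contains the notation and the results that we quote. The weighted estimate and its first consequences are in Section~\ref{sec-cross}. Theorems~\ref{thm-main} and~\ref{thm-exact} are proved in Sections~\ref{sec-main} and~\ref{sec-exact}, and Section~\ref{sec-gen} treats other surfaces and lists some questions.

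\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
From now on $2<p<2+2/d$, so that $q>p$. We fix an extremizer $f$ and set
\[
u=\E f,\qquad u_{\le M}=\E(f\one_{|\xi|\le M}),\qquad u_{>M}=u-u_{\le M},\qquad \T(N)=\int_{|\xi|>N}|f|^p .
\]
The constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ may depend on $d$, $p$ and $f$. We write $\langle\eta\rangle=1+|\eta|$ and $\Theta(z)=|z|^{q-2}z$.

For $r>2$, $\sigma=\min\{1,r-2\}$ and $a,b\in\C$, Taylor's formula gives
\begin{multline}\label{eq-taylor}
|a+b|^r=|a|^r+r\Re(|a|^{r-2}\bar ab)+\frac{r^2}{4}|a|^{r-2}|b|^2\\
+\frac{r(r-2)}4\Re(|a|^{r-4}\bar a^2b^2)+O\big(|a|^{r-2-\sigma}|b|^{2+\sigma}+|b|^r\big).
\end{multline}
Likewise, for $q\ge3$,
\begin{equation}\label{eq-taylor2}
\Theta(a+b)=\Theta(a)+\frac q2|a|^{q-2}b+\frac{q-2}2|a|^{q-4}a^2\bar b+O\big(|a|^{q-3}|b|^2+|b|^{q-1}\big).
\end{equation}

\subsection{Some bilinear estimates}
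The next result is obtained by interpolating Tao's bilinear theorem \cite{Tao} with \eqref{eq-R} and rescaling.

\begin{theorem}[{\cite[proof of Lemma 2.2]{Stovall}}]\label{thm-bil}
Assume \eqref{eq-R}. There is $s\in(1,p)$ such that, with $\kappa=d(1/s-1/p)$,
\[
\|\E g_1\,\E g_2\|_{q/2}\lesssim\ell^{-2\kappa}\|g_1\|_s\|g_2\|_s
\]
whenever $g_1,g_2$ are supported in dyadic cubes of side $\ell$ whose distance is at least $\ell$ and $O(\ell)$.
\end{theorem}

\begin{corollary}\label{cor-bil}
Assume \eqref{eq-R}. If $g_1$ is supported in $\{|\xi|\le M\}$ and $g_2$ in $\{|\xi|>N\}$, with $N\ge M$, then
\[
\|\E g_1\,\E g_2\|_{q/2}\lesssim(M/N)^\kappa\|g_1\|_p\|g_2\|_p.
\]
\end{corollary}

\begin{proof}
If $N<4M$, use H\"older's inequality and \eqref{eq-ext}. Otherwise split $g_2$ into pieces $g_{2,L}$ supported in $\{L/2<|\xi|\le L\}$, with $L>N$ dyadic. The supports of $g_1$ and $g_{2,L}$ are covered by $O(1)$ dyadic cubes of side comparable to $L$, to which Theorem~\ref{thm-bil} applies. Since $\|g_1\|_s\lesssim M^\kappa\|g_1\|_p$ and $\|g_{2,L}\|_s\lesssim L^\kappa\|g_2\|_p$, this piece contributes $O((M/L)^\kappa\|g_1\|_p\|g_2\|_p)$. Now sum over $L$.
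\end{proof}

For $d=1$ we also use a classical estimate. If the supports of $g_1,g_2$ are at distance at least $D$, then
\begin{equation}\label{eq-L2}
\|\E g_1\,\E g_2\|_2^2\lesssim D^{-1}\|g_1\|_2^2\|g_2\|_2^2 .
\end{equation}
This follows from Plancherel's theorem, because $(\xi,\zeta)\mapsto(\xi^2+\zeta^2,\xi+\zeta)$ is at most two-to-one and has Jacobian $2|\xi-\zeta|$.

\section{The weight of the cross terms}\label{sec-cross}

\subsection{An averaged second variation}
The following statement holds for any bounded operator between complex Lebesgue spaces. Weighted $L^2$ bounds of this type are familiar from Maurey's factorization theory \cite{Maurey}. What we need is that, at an extremizer, both weights are explicit.

\begin{prop}\label{prop-weight}
Let $2<p\le q<\infty$ and let $S\colon L^p\to L^q$ have norm $A$. Suppose that $\|f\|_p=1$ and that $u=Sf$ satisfies $\|u\|_q=A$. Then, for every $g\in L^p$,
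\begin{align}
\int\overline{\Theta(u)}\,Sg&=A^q\int|f|^{p-2}\bar fg,\label{eq-EL}\\
\int|u|^{q-2}|Sg|^2&\le A^q\int|f|^{p-2}|g|^2.\label{eq-weight}
\end{align}
\end{prop}

\begin{proof}
Set $b=\int|f|^{p-2}\bar fg$, $I=\int|f|^{p-2}|g|^2$ and $I'=\int|u|^{q-2}|Sg|^2$. We expand both sides of
\[
\|u+zSg\|_q^q\le A^q\big(\|f+zg\|_p^p\big)^{q/p},\qquad z\in\C,
\]
by \eqref{eq-taylor}. The remainders are $o(|z|^2)$ by H\"older's inequality. Comparing the terms of first order gives \eqref{eq-EL}.

Now put $z=se^{i\theta}$ and average over $\theta\in[0,2\pi]$. The terms in $z$ and $z^2$ disappear, while $(\Re(zb))^2$ has mean $s^2|b|^2/2$. We obtain
\[
A^q+\frac{q^2}4s^2I'\le A^q\Big(1+\frac{qp}4s^2I+\frac{q(q-p)}4s^2|b|^2\Big)+o(s^2).
\]
Thus $qI'\le A^q(pI+(q-p)|b|^2)$. Finally, $|b|^2\le I\|f\|_p^p=I$ by the Cauchy--Schwarz inequality.
\end{proof}

For $p=2$ the weight on the right of \eqref{eq-weight} would be constant. For $p>2$ it is a power of $|f|$, so every wave that meets $u$ gives a lower bound for $f$ on the frequency support of that wave.

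\subsection{Packets crossing the extremizer}

\begin{prop}\label{prop-lower}
We have $f\ne0$ almost everywhere, and \eqref{eq-balls} holds.
\end{prop}

\begin{proof}
Suppose that $f=0$ on a bounded set $U$ of positive measure. Then \eqref{eq-weight} with $g=\one_U$ gives $u\,\E\one_U=0$ a.e. But $\E\one_U$ is real analytic and nonzero at the origin, so it is nonzero a.e. Hence $u=0$, a contradiction.

Let $\varphi$ be the indicator of the unit ball of $\R^d$. By continuity there is $\delta\in(0,1)$ such that $|\E\varphi(t,x)|\gtrsim1$ for $|t|,|x|\le\delta$. Given $\eta\in\R^d$ and $(s,y)\in\R^{1+d}$, let
\[
g_{s,y}(\xi)=e^{-i(y\cdot\xi+s|\xi|^2)}\varphi(\xi-\eta).
\]
A change of variables gives $|\E g_{s,y}(t,x)|=|\E\varphi(t-s,\,x-y+2(t-s)\eta)|$. Therefore
\begin{equation}\label{eq-box}
|\E g_{s,y}(t,x)|\gtrsim1\qquad\text{if}\quad|t-s|\le\frac{\delta}{4\langle\eta\rangle}\quad\text{and}\quad|x-y|\le\frac\delta2 .
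\end{equation}
Choose a ball $B_R\subset\R^{1+d}$, centered at the origin, with $\int_{B_R}|u|^{q-2}>0$. Apply \eqref{eq-weight} to $g_{s,y}$ and integrate over $(s,y)\in B_{R+1}$. For each $(t,x)\in B_R$, the points $(s,y)$ in \eqref{eq-box} lie in $B_{R+1}$ and form a set of measure $\gtrsim\langle\eta\rangle^{-1}$. By Fubini's theorem,
\[
\langle\eta\rangle^{-1}\int_{B_R}|u|^{q-2}\lesssim A^q|B_{R+1}|\int_{|\xi-\eta|<1}|f|^{p-2}.\qedhere
\]
\end{proof}

\subsection{Failure of rapid decay}

\begin{corollary}\label{cor-fail}
For $r\ge p-2$ and $N\ge1$,
\begin{equation}\label{eq-shell}
\int_{N<|\xi|<4N}|f|^r\gtrsim_r N^{d-r/(p-2)}.
\end{equation}
Consequently $f\notin L^r$ for $0<r\le d(p-2)$, and $\int|\xi|^{\gamma-1}|f|^2=\infty$.
\end{corollary}

\begin{proof}
The shell contains $\gtrsim N^d$ disjoint unit balls. On each of them \eqref{eq-balls} and H\"older's inequality give $\int|f|^r\gtrsim_r N^{-r/(p-2)}$, which proves \eqref{eq-shell}. Summing over $N=4^k$ shows that $f\notin L^{d(p-2)}$. Since $f\in L^p$ and $d(p-2)<p$, smaller exponents are excluded as well. For the last claim take $r=2$ and note that $d-2/(p-2)=1-\gamma$.
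\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Inequality \eqref{eq-balls} is in Proposition~\ref{prop-lower}, and the lower bound in \eqref{eq-tail} is \eqref{eq-shell} with $r=p$. It remains to prove the upper bound.

\subsection{A recursive inequality}
Let $1\le M\le N$. Use \eqref{eq-EL} with $g=f\one_{|\xi|>N}$, and then $|u|^{q-1}\lesssim|u_{\le M}|^{q-1}+|u_{>M}|^{q-1}$. H\"older's inequality and Corollary~\ref{cor-bil} give
\begin{align*}
\T(N)&\lesssim\|u_{\le M}\|_q^{q-2}\|u_{\le M}\,u_{>N}\|_{q/2}+\|u_{>M}\|_q^{q-1}\|u_{>N}\|_q\\
&\lesssim\big((M/N)^\kappa+\T(M)^{(q-1)/p}\big)\T(N)^{1/p}.
\end{align*}
With $\lambda=(q-1)/(p-1)>1$, this reads
\begin{equation}\label{eq-rec}
\T(N)\le C_0(M/N)^{\kappa p'}+C_0\T(M)^\lambda .
\end{equation}

\subsection{The iteration}
Fix $\rho\in(1,\lambda)$ and $\varepsilon\in(0,1)$ with $2C_0\varepsilon^{\lambda-\rho}\le1$. Take $N_0>1$ so large that $\T(N_0)\le\varepsilon$ and that the number $\beta_0>0$ defined by $N_0^{-\beta_0}=\varepsilon$ satisfies $\beta_0\lambda\le(\rho-1)\kappa p'$. Set $N_{k+1}=N_k^\rho$. If $\T(N_k)\le N_k^{-\beta_0}$, then \eqref{eq-rec} yields
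\[
\T(N_{k+1})\le2C_0N_k^{-\beta_0\lambda}\le2C_0\varepsilon^{\lambda-\rho}N_k^{-\beta_0\rho}\le N_{k+1}^{-\beta_0}.
\]
By induction this bound holds for all $k$. Since $\T$ is nonincreasing, $\T(N)\le N^{-\beta_0/\rho}$ for all $N\ge N_0$. \qed

\section{The exact tail on the parabola}\label{sec-exact}

In this section $d=1$ and $5/2<p<4$. Then
\[
q=3p'>4,\qquad \gamma=\frac2{p-2}\in(1,4),\qquad\frac{\gamma+1}p=\frac\gamma2 .
\]
The letters $K,L,M,N$ range over $\{1,2,4,\dots\}$. Let $S_1=[-1,1]$, and $S_M=\{M/2<|\xi|\le M\}$ for $M\ge2$. We write $b_M=b\one_{S_M}$ and
\[
a_M=\|f_M\|_p,\qquad\alpha_0=\frac2{p(q-2)},\qquad\|b\|_*=\sum_MM^{\alpha_0}\|b_M\|_p .
\]

\subsection{Weighted estimates}

\begin{lemma}\label{lem-w}
If $b,g\in L^p$ and $g$ is supported in $S_L$, then
\begin{equation}\label{eq-w}
\int|\E b|^{q-2}|\E g|^2\lesssim\Big(\sum_M\min\{1,M/L\}^{\alpha_0}\|b_M\|_p\Big)^{q-2}\|g\|_p^2 .
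\end{equation}
Moreover,
\begin{equation}\label{eq-HY}
\sup_t\|\E b(t,\cdot)\|_{L^{q-2}(\R)}\lesssim\|b\|_* .
\end{equation}
\end{lemma}

\begin{proof}
By Minkowski's inequality in $L^{q-2}(|\E g|^2\dd t\dd x)$, it is enough to prove \eqref{eq-w} for $b=b_M$. If $M>L/4$, use H\"older's inequality and \eqref{eq-ext}. If $M\le L/4$, then \eqref{eq-L2} bounds the left side by a multiple of
\[
\|b_M\|_1^{q-4}L^{-1}\|b_M\|_2^2\|g\|_2^2\lesssim M^{(q-4)/p'+1-2/p}L^{-2/p}\|b_M\|_p^{q-2}\|g\|_p^2 .
\]
The exponent of $M$ equals $2/p=\alpha_0(q-2)$, as required. For \eqref{eq-HY}, the Hausdorff--Young and H\"older inequalities give $\|\E b_M(t,\cdot)\|_{q-2}\lesssim\|b_M\|_{(q-2)'}\lesssim M^{\alpha_0}\|b_M\|_p$.
\end{proof}

Set
\[
w_L=\Big(\sum_M\min\{1,M/L\}^{\alpha_0}a_M\Big)^{q-2}.
\]
By \eqref{eq-w}, if $|b|\le|f|$ and $g,h$ are supported in $S_L,S_M$ respectively, then
\begin{equation}\label{eq-CS}
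\int|\E b|^{q-2}|\E g||\E h|\lesssim w_L^{1/2}w_M^{1/2}\|g\|_p\|h\|_p .
\end{equation}

\begin{lemma}\label{lem-low}
If $L\ge2$, $K\le L$ and $g\in L^p$ is supported in $S_L$, then
\[
\Big|\int\overline{\Theta(u_{\le K})}\,\E g\Big|\lesssim w_L^{1/2}\|g\|_p\sum_{M\le K}(M/L)^2w_M^{1/2}a_M .
\]
\end{lemma}

\begin{proof}
Write $\E g=-i\partial_t\E(\xi^{-2}g)$ and integrate by parts in $t$. This is allowed because $\Theta(u_{\le K})$ and its time derivative are in $L^{q'}$, while $\E(\xi^{-2}g)$ and its time derivative are in $L^q$. Since
\[
|\partial_t\Theta(u_{\le K})|\lesssim|u_{\le K}|^{q-2}\sum_{M\le K}|\E(\xi^2f_M)|,
\]
the claim follows from \eqref{eq-CS}.
\end{proof}

\subsection{The sharp upper bound}

\begin{prop}\label{prop-upper}
We have $\|f\|_*<\infty$, $w_L\lesssim L^{-2/p}$ and $a_L\lesssim L^{-\gamma/p}$.
\end{prop}

\begin{proof}
Let $L\ge2$ and apply \eqref{eq-EL} with $g=f_L$. We treat $\Theta(u_{\le L})$ by Lemma~\ref{lem-low}. For the rest we use \eqref{eq-CS} and
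\[
|\Theta(u)-\Theta(u_{\le L})|\lesssim\big(|u|^{q-2}+|u_{\le L}|^{q-2}\big)|u_{>L}|.
\]
After dividing by $a_L>0$, we get
\begin{equation}\label{eq-boot}
a_L^{p-1}\lesssim w_L^{1/2}\sum_M\min\{1,M/L\}^2\,w_M^{1/2}a_M .
\end{equation}

\noindent\textbf{Step 1.} By Theorem~\ref{thm-main}, $a_M\lesssim M^{-\alpha}$ for some $\alpha>0$. Suppose that this holds with $\alpha<\alpha_0$. Then $w_M\lesssim M^{-\alpha(q-2)}$, and so $w_M^{1/2}a_M\lesssim M^{-\alpha q/2}$, where $\alpha q/2<2/p<2$. Now \eqref{eq-boot} gives $a_L^{p-1}\lesssim L^{-\alpha(q-1)}$. Thus $\alpha$ may be replaced by $\lambda\alpha$, where $\lambda=(q-1)/(p-1)>1$. It follows that the supremum of the valid exponents exceeds $\alpha_0$. Hence $\|f\|_*<\infty$ and $w_L\le L^{-2/p}\|f\|_*^{q-2}$.

\smallskip
\noindent\textbf{Step 2.} For $R\ge1$ let $\mu_M=\min\{M,R\}^{-\gamma/p}$ and $H_R=\sup_Ma_M/\mu_M$, which is finite since $a_M\le1$. The ratio of $M^{-1/p}\mu_M$ to $L^{-1/p}\mu_L$ is at most $(L/M)^{\gamma/2}$ for $M\le L$, and at most $(L/M)^{1/p}$ for $M>L$. Since $\gamma/2<2$, inequality \eqref{eq-boot} and Step~1 give
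\[
a_L^{p-1}\lesssim H_R\,L^{-2/p}\mu_L\le H_R\,\mu_L^{p-1}\qquad(L\ge2),
\]
uniformly in $R$. Also $a_1\le1=\mu_1$. Therefore $H_R^{p-1}\lesssim1+H_R$, so $H_R\lesssim1$ because $p>2$. Letting $R\to\infty$ concludes the proof.
\end{proof}

In particular $f\in L^2$, since $\|f_M\|_2^2\lesssim M^{1-\gamma}$. Moreover, $f$ can be approximated in $\|\cdot\|_*$ by functions $b\in C_c^\infty(\R)$. For such $b$, the map $t\mapsto\E b(t,\cdot)\in L^{q-2}(\R)$ is continuous, and it tends to zero at infinity by dispersion, as $q-2>2$. By \eqref{eq-HY} the same is true for $u$. Thus $m$ is continuous, vanishes at infinity, and attains its maximum $m_*>0$ at some time $t_0$.

\subsection{An asymptotic formula}
Consider a family $g=g^{(N)}$ indexed by $N$. We call it \emph{admissible} if there are $\eta,C>0$, independent of $N$, such that
\[
g^{(N)}=0\ \text{ on }\{|\xi|\le\eta N\},\qquad\|g^{(N)}_M\|_p\le CM^{-\gamma/p}\ \text{ for all }M .
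\]
In the rest of this section, implicit constants may depend on $\eta$ and $C$ unless we say otherwise. Summing over the shells and using \eqref{eq-w}, we find
\begin{equation}\label{eq-adm}
\|g\|_p^p\lesssim N^{-\gamma},\qquad\|g\|_2^2\lesssim N^{1-\gamma},\qquad\int|\E b|^{q-2}|\E g|^2\lesssim\|b\|_*^{q-2}N^{-\gamma}.
\end{equation}
Define
\[
\Q(g,h)=\int|u|^{q-2}\,\E g\,\overline{\E h},\qquad g^\pm(t)=\int_{\pm\xi>0}e^{it\xi^2}g(\xi)\dd\xi .
\]
The substitution $\tau=\xi^2$ and Plancherel's theorem give
\begin{equation}\label{eq-kato}
\|g^+\|_{L^2(\R)}^2+\|g^-\|_{L^2(\R)}^2=\pi\int\frac{|g(\xi)|^2}{|\xi|}\dd\xi .
\end{equation}

The next lemma says that a fast wave crosses the bulk of $u$ almost instantaneously. It therefore sees only the spatial integral $m(t)$ of the weight.

\begin{lemma}\label{lem-asym}
Let $g,h$ be admissible. As $N\to\infty$:
\begin{enumerate}
\item[(a)] $\int|u|^{q-4}\bar u^2\,\E g\,\E h=o(N^{-\gamma})$;
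\item[(b)] $\Q(g,h)=\sum_\pm\int m(t)\,g^\pm(t)\overline{h^\pm(t)}\dd t+o(N^{-\gamma})$;
\item[(c)] $\Q(g,h)=o(N^{-\gamma})$ if $g$ is supported in $S_N$ and $h$ vanishes on $S_N$;
\item[(d)] $\int(|u|^{q-3}v^3+v^q)=o(N^{-\gamma})$, where $v=|\E g|+|\E h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-ext} and \eqref{eq-adm}, $\int v^q\lesssim N^{-\gamma q/p}$ and $\int|u|^{q-2}v^2\lesssim N^{-\gamma}$. Since $q>p$, part (d) follows from
\[
\int|u|^{q-3}v^3\le\Big(\int|u|^{q-2}v^2\Big)^{\frac{q-3}{q-2}}\Big(\int v^q\Big)^{\frac1{q-2}}.
\]

\noindent\textbf{Step 1.} \emph{Reduction to smooth weights.} Let $b\in C_c^\infty(\R)$ be close to $f$ in $\|\cdot\|_*$, and set $U=\E b$. If we replace $u$ by $U$ in the weights $|u|^{q-2}$ and $|u|^{q-4}\bar u^2$, they change by $O(|u-U|(|u|+|U|)^{q-3})$. By H\"older's inequality, \eqref{eq-HY}, \eqref{eq-adm} and \eqref{eq-kato}, all the integrals in (a)--(c) change by $O(\|f-b\|_*N^{-\gamma})$. We may thus work with $U$.

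The function $U$ is smooth, uniformly continuous and in $L^q$, so it vanishes at infinity. Since $q>4$, each of the new weights has the form $|U|^2\psi$ with $\psi\in C_0(\R^2)$. Choose $\psi_\varepsilon\in C_c^\infty(\R^2)$ with $\|\psi-\psi_\varepsilon\|_\infty\le\varepsilon$. For large $N$, \eqref{eq-L2} and \eqref{eq-adm} give $\|U\E g\|_2^2+\|U\E h\|_2^2\lesssim\|b\|_2^2N^{-\gamma}$. Also $\int|U(t,x)|^2\dd x=2\pi\|b\|_2^2$ for all $t$. So replacing $\psi$ by $\psi_\varepsilon$ costs $O(\varepsilon\|b\|_2^2N^{-\gamma})$.

Hence it suffices to prove (a)--(c) for an arbitrary weight $Z\in C_c^\infty(\R^2)$, with $m(t)$ replaced by $\int Z(t,x)\dd x$.

\smallskip
\noindent\textbf{Step 2.} \emph{Smooth weights.} The function $\check Z(\tau,\omega)=\int Ze^{i(t\tau+x\omega)}\dd t\dd x$ is in the Schwartz class. We estimate kernels on $\{|\xi|,|\zeta|>\eta N\}$ by Schur's test. By \eqref{eq-adm}, a kernel with Schur bound $O(N^{-2})$ contributes $O(N^{-1-\gamma})$, which is negligible.

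In (a) the kernel is $\check Z(\xi^2+\zeta^2,\xi+\zeta)=O(N^{-2}\langle\xi+\zeta\rangle^{-2})$, so (a) holds.

In (b) and (c) the kernel is $\check Z(\xi^2-\zeta^2,\xi-\zeta)$. If $\xi\zeta<0$, then $|\xi-\zeta|>2\eta N$, and the bound $O(\langle\xi-\zeta\rangle^{-3})$ shows that this part is negligible. If $\xi\zeta>0$, then $|\xi^2-\zeta^2|\ge2\eta N|\xi-\zeta|$, and
\[
\big|\check Z(\xi^2-\zeta^2,\xi-\zeta)-\check Z(\xi^2-\zeta^2,0)\big|\lesssim\frac{|\xi-\zeta|}{\langle\xi^2-\zeta^2\rangle^3}\lesssim\frac{1}{N\langle N(\xi-\zeta)\rangle^{2}} .
\]
This difference is negligible too. The kernel $\check Z(\xi^2-\zeta^2,0)$, on $\{\xi\zeta>0\}$, gives exactly the main term in (b).

For (c), on $\{\xi\zeta>0\}$ the kernel is $O(\langle N(\xi-\zeta)\rangle^{-2})$. Its restriction to $|\xi-\zeta|\ge1$ is negligible. The rest has Schur bound $O(N^{-1})$ and involves $g$ only on the set $D$ of points within distance $1$ of $\partial S_N$. Since $|D|\le8$ and $p>2$,
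\[
\|g\one_D\|_2\lesssim\|g\|_p\lesssim N^{-\gamma/p}=o(N^{(1-\gamma)/2}),
\]
and (c) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-exact}}
We replace $f$ on one shell by the expected profile, timed to cross the bulk at $t_0$. Set
\[
h=f_N,\qquad\tilde h=e^{-it_0\xi^2}F\one_{S_N},\qquad k=\tilde h-h .
\]
These families are admissible, by Proposition~\ref{prop-upper} and because $\int_{S_N}F^p\lesssim N^{-\gamma}$.

\subsubsection*{The linear term}
We claim that
\begin{equation}\label{eq-lin}
\int\overline{\Theta(u)}\,\E k=\frac q2\Q(k,h)+o(N^{-\gamma}).
\end{equation}
Fix a dyadic $\eta\le1/4$, and let $g=f\one_{|\xi|>\eta N}$, which is admissible. Apply \eqref{eq-taylor2} with $a=u$ and $b=-\E g$, so that $a+b=u_{\le\eta N}$. Parts (a) and (d) of Lemma~\ref{lem-asym} give
\[
\int\overline{\Theta(u)}\,\E k=\int\overline{\Theta(u_{\le\eta N})}\,\E k+\frac q2\Q(k,g)+o(N^{-\gamma}).
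\]
By part (c), $\Q(k,g)=\Q(k,h)+o(N^{-\gamma})$. By Lemma~\ref{lem-low} and Proposition~\ref{prop-upper}, the first integral on the right is bounded by a multiple of
\[
N^{-\gamma/2}\sum_{M\le\eta N}(M/N)^2M^{-\gamma/2}\lesssim\eta^{2-\gamma/2}N^{-\gamma},
\]
with constants independent of $\eta$. Since $\gamma<4$, letting $N\to\infty$ and then $\eta\to0$ proves \eqref{eq-lin}.

\subsubsection*{The comparison}
By \eqref{eq-taylor}, \eqref{eq-lin} and parts (a) and (d) of Lemma~\ref{lem-asym},
\begin{align*}
\|u+\E k\|_q^q&=A^q+\frac{q^2}4\big(2\Re\Q(k,h)+\Q(k,k)\big)+o(N^{-\gamma})\\
&=A^q+\frac{q^2}4\big(\Q(\tilde h,\tilde h)-\Q(h,h)\big)+o(N^{-\gamma}).
\end{align*}
On the other hand, \eqref{eq-ext} bounds the left side by
\[
A^q\big(1+\|\tilde h\|_p^p-\|h\|_p^p\big)^{q/p}=A^q+\frac qpA^q\big(\|\tilde h\|_p^p-\|h\|_p^p\big)+O(N^{-2\gamma}).
\]
Therefore
\begin{equation}\label{eq-comp}
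\frac{q}{4A^q}\big(\Q(\tilde h,\tilde h)-\Q(h,h)\big)\le\frac1p\int_{S_N}(F^p-|f|^p)+o(N^{-\gamma}).
\end{equation}

The definition of $F$ means that $\pi qm_*/(4A^q|\xi|)=F^{p-2}/2$. So Lemma~\ref{lem-asym}(b), \eqref{eq-kato} and $m\le m_*$ yield
\[
\frac q{4A^q}\Q(h,h)\le\frac12\int_{S_N}F^{p-2}|f|^2+o(N^{-\gamma}).
\]
For $\tilde h$, scaling gives $|\tilde h^\pm(t)|^2=N^{2-\gamma}|\Phi(N^2(t-t_0))|^2$ with a fixed $\Phi\in L^2(\R)$. Since $m$ is bounded and continuous and $m(t_0)=m_*$, the same two facts yield
\[
\frac q{4A^q}\Q(\tilde h,\tilde h)=\frac12\int_{S_N}F^p+o(N^{-\gamma}).
\]
Inserting both relations in \eqref{eq-comp}, we arrive at
\[
\int_{S_N}F^p\,J\Big(\frac{|f|}F\Big)\le o(N^{-\gamma}),\qquad J(s)=\frac{s^p}p-\frac{s^2}2+\frac12-\frac1p .
\]
The function $J$ is positive on $[0,\infty)\setminus\{1\}$, has $J(1)=J'(1)=0$ and $J''(1)=p-2>0$, and grows like $s^p/p$. Hence $J(s)\gtrsim|s-1|^p$, and so
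\[
\int_{S_N}\big||f|-F\big|^p=o(N^{-\gamma}).
\]
Summing over the shells gives the first assertion of the theorem. The second follows from the triangle inequality in $L^p$, since $\int_{|\xi|>R}F^p=\frac2\gamma c_f^{\,p/(p-2)}R^{-\gamma}$ for all $R>0$. \qed

\section{Other surfaces and open questions}\label{sec-gen}

\subsection{Subsets of the paraboloid and indefinite forms}
The fact that extremizers vanish almost nowhere decides the existence problem on every proper piece of the paraboloid.

\begin{prop}
Let $d\ge1$, $2<p<2+2/d$ and $A<\infty$. Suppose that both $U\subset\R^d$ and its complement have positive measure. Then $\E\colon L^p(U)\to L^q$ has norm $A$, and this norm is not attained.
\end{prop}

\begin{proof}
Let $\eta$ be a density point of $U$. For $g\in C_c(\R^d)$ set $g_\delta=\delta^{-d/p}g((\cdot-\eta)/\delta)$. The norms $\|g_\delta\|_p$ and $\|\E g_\delta\|_q$ do not depend on $\delta$, and $\|g_\delta\one_{U^c}\|_p\to0$ as $\delta\to0$. So the norm on $L^p(U)$ is $A$. A function attaining it would be an extremizer of \eqref{eq-ext} vanishing on $U^c$, contrary to Proposition~\ref{prop-lower}.
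\end{proof}

The proof of Proposition~\ref{prop-lower} also applies when $|\xi|^2$ is replaced by any real quadratic form $P$. One only replaces $2\eta$ by $\nabla P(\eta)=O(|\eta|)$ and adjusts the constants. Thus \eqref{eq-balls} and Corollary~\ref{cor-fail} hold for extremizers on the hyperbolic paraboloid with $2<p<q$, whose existence is studied in \cite{BOS}.

The restriction $p>5/2$ in Theorem~\ref{thm-exact} comes from the single integration by parts in Lemma~\ref{lem-low}. The restriction $d=1$ is more serious, because Lemma~\ref{lem-w} needs $q\ge4$.

\begin{question}
Is $\T(N)\lesssim N^{-\gamma}$ for all $d\ge1$ and $2<p<2+2/d$?
\end{question}

\subsection{The sphere}
Proposition~\ref{prop-weight} applies to the spherical extension operator as well. When $2<p\le q$, the first paragraph of the proof of Proposition~\ref{prop-lower} shows that its extremizers are nonzero almost everywhere.

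Their existence on the scaling line is a different matter. Flock and Stovall \cite{FS} reduced it to a strict inequality between the spherical norm and a multiple of $A$, which accounts for concentration at two antipodal points. The tails found here may bear on that inequality. What follows is a formal computation, not a proof.

Place an extremizer of \eqref{eq-ext} on two antipodal caps of radius $\varepsilon$. A wave at polar angle $\vartheta$ crosses the resulting tube in a time proportional to $1/\sin\vartheta$. Optimizing its amplitude as in Section~\ref{sec-exact} suggests an excess over the paraboloid proportional to
\[
\varepsilon^\gamma\lim_{\delta\to0}\Big(\int_\delta^{\pi/2}\frac{\dd\vartheta}{\sin^{1+\gamma}\vartheta}-\int_\delta^\infty\frac{\dd r}{r^{1+\gamma}}\Big)
=\varepsilon^\gamma\,\frac{\sqrt\pi\,\Gamma(-\gamma/2)}{2\,\Gamma((1-\gamma)/2)} .
\]
For $1<\gamma<2$ this is positive and much larger than the usual curvature correction, of order $\varepsilon^2$. We have not been able to control the nonlinear interaction of the tail with itself to this precision.

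\begin{question}
Does the scale-invariant extension inequality on $\mathbb S^d$ have extremizers for $2(d+2)/(d+1)<p<2(d+1)/d$, that is, for $1<\gamma<2$?
\end{question}

\end{document}
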